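\documentclass[12pt,tightenlines,nofootinbib,notitlepage,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fb}{|\mathfrak{b}|}

\begin{document}
\title{The Global Causal Structure of the Relativistic Spinning Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rempel and Freidel showed that the spinorial action of a particle of mass $m$ and spin $s$ bounds the spin velocity, and they called the non-classical paths which respect this bound ``half-quantum''. In this work we integrate the bound exactly. We determine which pairs of configurations can be joined by such a path and find the largest proper time that can elapse between them. The extremal paths are helices, and a complete spin flip requires a spacetime interval of at least $1.8197\,\hbar s/m$, compared with $\pi\hbar s/m$ on a straight worldline. We then show that the amplitude of every timelike half-quantum transition is exponentially small in the semi-classical limit, even though the action is real along the paths. Finally, we exhibit an infinite component wave equation which contains the particle and whose probability currents fill the causality cone exactly. For this equation the classical threshold becomes an exact restriction on the support of solutions.
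\end{abstract}
\maketitle

\section{Introduction}

Relativity limits how fast a particle can change its position. At first sight it says nothing about how fast the particle can turn its spin, which is usually treated as an internal label. Yet spin is defined by the Poincar\'e group, and in a classical description spin motion and spacetime motion enter a single Lagrangian. It is therefore natural to ask whether the light cone is part of a larger causal structure that also governs the spin, and what trace this structure leaves in the quantum theory.

Classical models with commuting spin variables have a long history, which includes the spherical top of Hanson and Regge \cite{HR} and the orbit method of Souriau \cite{Souriau}. Kuzenko, Lyakhovich and Segal \cite{KLS} took the spin variable to be a point on the celestial sphere and found helical trajectories reminiscent of Zitterbewegung \cite{Schr}. The most general model of this type was constructed by Lyakhovich, Segal and Sharapov \cite{LSS96}. Lyakhovich, Sharapov and Shekhter extended the description to higher dimensions \cite{LSS97,LSS99}, and observed in \cite{LSS97} that reality of the Lagrangian restricts the velocity on the sphere. More recent work has related the trajectories to curves on cylinders \cite{KL} and has established the equivalence of the vector, spinor, top and twistor models, including their interactions \cite{KimLee}.

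Our starting point is the paper of Rempel and Freidel \cite{RF}. They solved the second class constraints of their ``Dual Phase Space'' model \cite{RF15} with a spinor and obtained an action of the form $S=m\tau+2\hbar s\phi$, a special case of the one in \cite{LSS96}. Spin motion contracts the proper time $\tau$ by a factor $\sqrt{1-\fb^2}$, which leads to the causality constraint $\fb\le1$. The spin direction is constant on classical solutions, so a path on which it moves within this bound is non-classical but still has a real action. They named such paths half-quantum, argued that they should escape exponential suppression, and left their study open.

These statements are all infinitesimal, and they do not integrate in an obvious way. The permitted spin speed depends on the spacetime velocity, so a particle can turn its spin faster by making a detour. As far as we know, it has not been determined which transitions are possible, how much proper time they cost, or whether they are in fact unsuppressed. The purpose of this paper is to answer these three questions.

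Several of the ideas we use have precedents. Causal structures defined by a cone in the Poincar\'e algebra appear in Toller's work on maximal acceleration \cite{Toller}. Our bound on the proper time is a calibration argument of the kind used in optimal control, combined with the envelope argument for differentiating a minimum \cite{Danskin}. The wave equation of Section \ref{sec:wave} belongs to the family introduced by Abers, Grodsky and Norton \cite{AGN}; what we add is its relation to spin causality.

\section{Overview}

Throughout, $m$ and $s$ are positive and the signature is $(-+++)$. A configuration consists of a position $x$ and a future null vector $n$, defined up to scale, which is built from the spinor of \cite{RF}. In these variables the proper time is given by
\be\label{tau}
\dot\tau=\sqrt{-\dot x^2}\,\sqrt{1-\fb^2},\qquad
\fb=\frac{r\,|\dot n|}{-n\cdot\dot x},\qquad r\equiv\frac{\hbar s}{m},
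\ee
where $|\dot n|=\sqrt{\dot n^2}$. We call a path \emph{causal} if $\dot x$ lies in the closed future light cone and $\fb\le1$. It is half-quantum if, in addition, the direction of $n$ changes.\footnote{This is the definition in Section II of \cite{RF}. Later in that paper the equation of motion for $x$ is imposed as well. Our inequalities hold for that subclass too, while the statements that they are attained refer to all causal paths.}

Consider two configurations $(x,n)$ and $(x',n')$ with $X=x'-x$ future timelike. The pair has two Poincar\'e invariants, the interval $T=\sqrt{-X^2}$ and the angle $\vartheta\in[0,\pi]$ between the spin directions in the rest frame of $X$. We write $\psi=\vartheta/2$ and introduce the function
\be\label{alpha}
\alpha(\psi,\eta)=2\arctan\left(e^{\eta}\tan\frac\psi2\right).
\ee

Our first result is that a causal path from $(x,n)$ to $(x',n')$ exists \emph{if and only if}
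\be\label{threshold}
T\ \ge\ T_*(\vartheta)\equiv r\,\max_{\eta\ge0}\frac{\alpha(\psi,\eta)}{\cosh\eta}.
\ee
In particular, the shortest interval which allows a complete spin flip is
\be\label{flip}
T_*(\pi)=r\max_{0\le\alpha\le\pi}\alpha\sin\alpha\simeq1.8197\,\frac{\hbar s}{m}.
\ee
Null separations are settled in Appendix \ref{app:null}, and no other separations can occur.

Second, when \eqref{threshold} holds, the largest proper time along a causal path between the two configurations is exactly
\be\label{taustar}
\tau_*(T,\vartheta)=\min_{0\le b\le1,\ \eta\ge0}\
\frac{(1+b^2)\,T\cosh\eta-2rb\,\alpha(\psi,\eta)}{\sqrt{1+b^2}} .
\ee
For $\vartheta>0$ it is attained on a helix. This is the finite version of the Lorentz contraction found in \cite{RF}. It implies that every causal path obeys
\be\label{simple}
\tau^2+\left(\frac{\pi}{2}\,r\sin\frac\vartheta2\right)^2\le T^2,
\ee
and the constant $\pi/2$ cannot be increased.

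Third, we consider the quantum amplitude $\mathcal A$ between the two configurations, defined in \eqref{amp} below. For $\vartheta>0$ let $\tanh\zeta_0=\cos\psi$, and let $\zeta_1>\zeta_0$ be the unique solution of
\be\label{zeta1}
T\sinh(\zeta_1-\zeta_0)=2\sqrt2\,r\coth2\zeta_1 .
\ee
With $\Lambda=mT/\hbar$ we prove that, for every integer or half-integer $s>0$,
\be\label{bound}
|\mathcal A|\le\frac{12\,\pi^{3/2}}{\sqrt{\Lambda\sin^3\psi}}\,(\tanh\zeta_1)^{2s}.
\ee
In the semi-classical limit $\hbar\to0$ with $m$ and $\hbar s$ fixed, $\zeta_1$ is constant while $s\to\infty$. The amplitude is then exponentially small for all $\vartheta>0$, whereas for $\vartheta=0$ it decays only as a power. Thus, in this limit, the expectation of \cite{RF} fails for the total amplitude.

The causality constraint nevertheless has an exact quantum counterpart. Our last result concerns a local wave equation on $\mathbb R^{1,3}\times S^2$ whose massive state of lowest spin has mass $m$ and spin $s$. Its probability currents are precisely the causal velocities, and its solutions vanish outside the closure of the causal future of their initial data.

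\section{The Spin Causality Cone}\label{sec:cone}

\subsection{Causal Paths}

Let $\sigma^\mu=(1,\vec\sigma)$ and $\bar\sigma^\mu=(1,-\vec\sigma)$. A non-zero spinor $\rho$ defines the null vector $n^\mu=\rho^\dagger\sigma^\mu\rho$. We write $[\rho|\chi\rangle=\rho_1\chi_2-\rho_2\chi_1$ for the invariant contraction, and $[\rho'|v|\rho]$ for the hermitian form determined by $[\rho|v|\rho]=-n\cdot v$. In the chart $\rho=(1,z)$ we have
\be\label{chart}
n=\left(1+|z|^2,\ 2\,\mathrm{Re}\,z,\ 2\,\mathrm{Im}\,z,\ 1-|z|^2\right),\qquad
|\dot n|=2|\dot z|=2\,\big|[\rho|\dot\rho\rangle\big| .
\ee
The coefficient $\mathfrak b=2r[\rho|\dot\rho\rangle/[\rho|\dot x|\rho]$ of \cite{RF} therefore has the modulus quoted in \eqref{tau}. Since $n^2=n\cdot\dot n=0$, this modulus is unchanged by local rescalings of $n$.

To be precise, a causal path is a Lipschitz path in $\mathbb R^{1,3}\times S^2$ such that, for almost all values of the parameter, $\dot x$ is in the closed future cone and
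\be\label{cone}
r\,|\dot n|\le-n\cdot\dot x .
\ee
Where $n\cdot\dot x=0$ we set $\fb=0$.

For timelike $X$ the angle between the endpoints is given covariantly by
\be\label{psi}
\sin^2\psi=\frac{T^2\,(-n\cdot n')}{2\,(n\cdot X)(n'\cdot X)} .
\ee
Two pairs with the same $(T,\vartheta)$ are related by a Poincar\'e transformation, as one sees in the rest frame of $X$.

The function \eqref{alpha} describes aberration: a null direction at angle $\psi$ from an axis lies at angle $\alpha$ for an observer moving along that axis with rapidity $\eta$. For $\psi>0$ it satisfies
\be\label{ids}
\partial_\eta\alpha=\sin\alpha,\qquad
\partial_\psi\alpha=\frac{\sin\alpha}{\sin\psi}
=\frac1{\cosh\eta-\sinh\eta\cos\psi}=\cosh\eta+\sinh\eta\cos\alpha .
\ee

\subsection{A Local Inequality}

Let $u$ be any future unit timelike vector and let $0\le b\le1$. We claim that every causal velocity satisfies
\be\label{local}
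\sqrt{1+b^2}\;\dot\tau\ \le\ (1+b^2)(-u\cdot\dot x)-rb\,\frac{|\dot n|}{-u\cdot n}.
\ee
This is trivial if $\dot x=0$. Otherwise go to the rest frame of $u$ and use homogeneity to put $n=(1,\hat n)$ and $\dot x=(1,\vec v)$. With $y=-\hat n\cdot\vec v$ we have $r|\dot n|=\fb(1+y)$ and $\dot\tau\le\sqrt{1-y^2}\sqrt{1-\fb^2}$. The Cauchy--Schwarz inequality, applied to the unit vector $(\sqrt{1-\fb^2},\fb)$, gives
\begin{align}
\sqrt{1+b^2}\;\dot\tau+rb\,|\dot n|
&\le\sqrt{(1+b^2)(1-y^2)+b^2(1+y)^2}\nonumber\\
&=\sqrt{(1+b^2)^2-(y-b^2)^2}\ \le\ 1+b^2,
\end{align}
which proves \eqref{local}. Equality holds when $\vec v=-b^2\hat n$ and $\fb=b$.

\subsection{Helices}

The case of equality suggests a family of paths. For $0<b\le1$ and $0<\alpha<\pi$ put $\omega=b(1+b^2)/r$ and
\be\label{helix}
\hat n(t)=(\cos\omega t,\sin\omega t,0),\qquad \dot x=(1,-b^2\hat n),\qquad |t|\le\alpha/\omega .
\ee
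Here $-n\cdot\dot x=1+b^2$ and $|\dot n|=\omega$, so $\fb=b$ and the path is causal. The particle moves with speed $b^2$ on a circle of radius $rb/(1+b^2)$, always in the direction opposite to $\hat n$. Integration gives
\be\label{helixdata}
X=\frac2\omega\left(\alpha,-b^2\sin\alpha,0,0\right),\qquad
\tau=\frac{2\alpha}{\omega}(1-b^2)\sqrt{1+b^2}=\frac{2r\alpha\,(1-b^2)}{b\sqrt{1+b^2}} .
\ee
The frame used in \eqref{helix} moves along the first axis, with some rapidity $\eta$, relative to the rest frame of $X$. Writing $X=T(\cosh\eta,-\sinh\eta,0,0)$ we find
\begin{align}
b(1+b^2)\,T\cosh\eta&=2r\alpha,\label{eqb}\\
(1+b^2)\,T\sinh\eta&=2rb\sin\alpha.\label{eqeta}
\end{align}
The initial and final directions are at angles $\mp\alpha$ from the axis. In the rest frame of $X$ they are at angles $\mp\psi$, where $\alpha=\alpha(\psi,\eta)$. Consequently, for $0<\psi\le\pi/2$, any solution $(b,\eta)$ of \eqref{eqb} and \eqref{eqeta} with $\alpha=\alpha(\psi,\eta)$ and $0<b\le1$ yields a helix whose endpoints have invariants $(T,2\psi)$.

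\section{Global Spin Causality}\label{sec:global}

Denote the function minimized in \eqref{taustar} by $G(T,\psi;b,\eta)$. We use \eqref{taustar} to define $\tau_*$ for \emph{all} $T>0$ and $0\le\psi\le\pi/2$, allowing it to be negative.

Since $G\ge T\cosh\eta-2\pi r$, while $G=T$ at $b=\eta=0$, the minimum is attained with $\cosh\eta\le1+2\pi r/T$. Locally $\tau_*$ is thus the minimum of a compact smooth family of functions, and so it is locally Lipschitz. For $\psi=0$ we have $\tau_*=T$. The derivatives of $G$ are
\be\label{dG}
\partial_\eta G=\frac{(1+b^2)T\sinh\eta-2rb\sin\alpha}{(1+b^2)^{1/2}},\qquad
\partial_bG=\frac{b(1+b^2)T\cosh\eta-2r\alpha}{(1+b^2)^{3/2}} .
\ee
Observe that \eqref{eqeta} holds at every minimizer. This is clear if $\eta>0$. If $\eta=0$, minimality requires $\partial_\eta G\ge0$, while \eqref{dG} gives $\partial_\eta G\le0$.

\subsection{The Upper Bound}

Take a causal path with parameter $t\in[0,1]$ whose endpoints have invariants $(T,\vartheta)$. To avoid the tip of the light cone we introduce the base point $x_0=x(0)-\epsilon X/T$, with $\epsilon>0$, and put $n_0=n(0)$. Then $X(t)=x(t)-x_0$ is timelike for all $t$. Let $T(t)$ and $2\psi(t)$ be the invariants of the pair $(x_0,n_0)$, $(x(t),n(t))$. They run from $(\epsilon,0)$ to $(T+\epsilon,\vartheta)$.

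Both functions are Lipschitz. For $\psi$ this follows because $2\psi(t)$ is the distance between two Lipschitz curves on the unit sphere, obtained from $n_0$ and $n(t)$ by the pure boost which brings $X(t)$ to rest. Hence
\be
f(t)=\tau_*\big(T(t),2\psi(t)\big)
\ee
is Lipschitz as well. We will show that $\dot f\ge\dot\tau$ almost everywhere.

Fix an interior value of $t$ at which the path and these functions are differentiable, and at which the velocity is causal. Choose a minimizer $(b,\eta)$ there. The function $t'\mapsto G(T(t'),\psi(t');b,\eta)-f(t')$ is non-negative and vanishes at $t'=t$, so its derivative vanishes at $t$, viz.
\be\label{fdot}
\sqrt{1+b^2}\,\dot f=(1+b^2)\cosh\eta\;\dot T-2rb\,\partial_\psi\alpha\;\dot\psi .
\ee
Work in the fixed inertial frame in which $X(t)$ is at rest, and write $n=(1,\hat n)$, $n_0=(1,\hat n_0)$ and $\dot x=(v^0,\vec v)$. Then $\dot T=v^0\ge\dot\tau$. If $\psi(t)$ equals $0$ or $\pi/2$, it is at an extremum. In that case $\dot\psi=0$ and \eqref{fdot} gives $\dot f\ge\dot\tau$ at once.

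Otherwise define the unit bisector $\hat d$ by $\hat n+\hat n_0=2\cos\psi\,\hat d$. The logarithmic derivative of \eqref{psi} reads
\be
2\cot\psi\;\dot\psi=\frac{(\hat n+\hat n_0)\cdot\vec v}{T(t)}-\frac{\dot{\hat n}\cdot\hat n_0}{2\sin^2\psi}.
\ee
As $\dot{\hat n}$ is orthogonal to $\hat n$, we have $|\dot{\hat n}\cdot\hat n_0|\le|\dot n|\sin2\psi$, and therefore
\be
\dot\psi\le\frac{\sin\psi}{T(t)}\,\hat d\cdot\vec v+\frac12|\dot n| .
\ee
Insert this into \eqref{fdot}, and then use \eqref{ids} and \eqref{eqeta}. The result is
\begin{align}
\sqrt{1+b^2}\,\dot f
&\ge(1+b^2)\cosh\eta\;v^0-\frac{2rb\sin\alpha}{T(t)}\,\hat d\cdot\vec v-rb\,\frac{\sin\alpha}{\sin\psi}\,|\dot n|\nonumber\\
&=(1+b^2)\left(\cosh\eta\;v^0-\sinh\eta\;\hat d\cdot\vec v\right)-\frac{rb\,|\dot n|}{\cosh\eta-\sinh\eta\cos\psi}.
\end{align}
The last line is the right hand side of \eqref{local} for $u=(\cosh\eta,\sinh\eta\,\hat d)$. Thus $\dot f\ge\dot\tau$ in this case too.

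Integrating over the path gives $\epsilon+\tau\le\tau_*(T+\epsilon,\vartheta)$, and letting $\epsilon\to0$ we obtain
\be\label{upper}
0\le\tau\le\tau_*(T,\vartheta).
\ee
In particular $G\ge0$ for all $(b,\eta)$. At $b=1$ we have $G=\sqrt2\,(T\cosh\eta-r\alpha)$, so the existence of a causal path forces $T\ge T_*(\vartheta)$.

\subsection{Saturation of the Bound}

Conversely, suppose that $T\ge T_*(\vartheta)$. If $\vartheta=0$, the straight line with constant $n$ has $\tau=T=\tau_*$.

If $\vartheta>0$, take a minimizer $(b,\eta)$. At $b=0$ eq.~\eqref{dG} gives $\partial_bG<0$, so the minimizer has $b>0$. If $b<1$, then $\partial_bG=0$. If $b=1$, minimality requires $\partial_bG\le0$, while $T\ge T_*$ gives $\partial_bG\ge0$. In either case \eqref{eqb} holds along with \eqref{eqeta}, and there is a helix with the required endpoints. Substituting \eqref{eqb} into $G$ we find
\be
\tau_*=\frac{2r\alpha}{\sqrt{1+b^2}}\left(\frac1b-b\right),
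\ee
which is the proper time \eqref{helixdata} of this helix. Together with \eqref{upper}, this proves \eqref{threshold} and \eqref{taustar}.

\subsection{Spin Flips and Zitterbewegung}

At threshold, $T=T_*(\vartheta)>0$, the function $G$ vanishes at $b=1$ for some $\eta$. Hence $\tau_*=0$ and the helix has $b=1$. The fastest transitions are therefore realized by circular motion at the speed of light, with radius $r/2$.

For $\psi=\pi/2$ eq.~\eqref{ids} gives $1/\cosh\eta=\sin\alpha$, with $\pi/2\le\alpha<\pi$. The function $\alpha\sin\alpha$ takes its maximum on $[0,\pi]$ in this range, at the root $\alpha\simeq2.0288$ of $\tan\alpha=-\alpha$. This proves \eqref{flip}.

It is instructive to compare with a straight worldline. In its rest frame \eqref{cone} reads $r|\dot{\hat n}|\le\dot x^0$, so it requires $T\ge r\vartheta$. On the other hand $\partial_\eta\alpha\le\alpha$ implies $\alpha/\cosh\eta\le\psi e^\eta/\cosh\eta<2\psi$. The maximum in \eqref{threshold} is attained, so $T_*(\vartheta)<r\vartheta$ for every $\vartheta>0$. The transitions with $T_*(\vartheta)\le T<r\vartheta$ are thus possible, but only on a curved worldline.

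To derive \eqref{simple} it suffices to consider the maximizing helix. From \eqref{helixdata} we have $T^2\ge(2\alpha/\omega)^2(1-b^4)$, whence $\tau_*^2\le(1-b^2)T^2$. From \eqref{ids}, \eqref{eqb} and \eqref{eqeta} we have
\be
\frac{2r\sin\psi}{bT}=\frac{(1+b^2)\sin\alpha}{\alpha+b^2\sin\alpha\cos\alpha}
\le\frac{2\sin\alpha}{\alpha+\sin\alpha\cos\alpha}\le\frac4\pi .
\ee
The first inequality is equivalent to $(1-b^2)(\alpha-\sin\alpha\cos\alpha)\ge0$. The second holds because the derivative of the function being bounded has the sign of $\cos\alpha$. It follows that $T^2-\tau_*^2\ge b^2T^2\ge(\pi r/2)^2\sin^2\psi$. The helix with $b=1$ and $\alpha=\pi/2$ gives equality throughout, so the constant is optimal.

The proofs of \eqref{threshold} and \eqref{taustar} use only the vectors $x$ and $n$, and they hold without change on $\mathbb R^{1,D-1}\times S^{D-2}$ for all $D\ge4$. Moreover, the threshold depends on the Lagrangian only through the cone \eqref{cone}. It therefore applies, with the appropriate $r$, to any model whose causality condition is an upper bound on $|\dot n|/(-n\cdot\dot x)$, as happens for the general massive Lagrangian of \cite{LSS96}.

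\section{Amplitudes for Half-Quantum Transitions}\label{sec:amp}

From now on $2s$ is a positive integer. Quantization of the model gives the irreducible representation of mass $m$ and spin $s$ \cite{LSS96}. At fixed momentum $p=mu$ the spinor labels a spin coherent state, and the measure on the sphere is $\rd^2z/(n\cdot u)^2$. Sharing this measure equally between the endpoints, the kernel which projects onto physical states is proportional to
\be\label{amp}
\mathcal A=\int\frac{\rd^3u}{u^0}\;e^{im\,u\cdot X/\hbar}\;
\frac{(n\cdot X)(n'\cdot X)}{T^2\,(n\cdot u)(n'\cdot u)}
\left(\frac{[\rho'|u|\rho]}{\sqrt{(n\cdot u)(n'\cdot u)}}\right)^{2s},
\ee
with the usual prescription $X^0\to X^0-i0$. The last factor is the overlap of the two coherent states, and the normalization makes $|\mathcal A|$ independent of the scales of $\rho$ and $\rho'$. We take \eqref{amp} as the definition of the transition amplitude.

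For the classical transition $\rho'=\rho$ the overlap equals one. In the rest frame of $X$, with $n=(1,\hat n)$, the angular average of $(n\cdot u)^{-2}$ also equals one, and so
\be\label{classicalamp}
\mathcal A=4\pi\,\frac{K_1(i\Lambda)}{i\Lambda},\qquad
|\mathcal A|\sim\left(\frac{2\pi}{\Lambda}\right)^{3/2}\quad\text{as }\Lambda\to\infty .
\ee

For $\vartheta>0$ choose a frame in which $\rho\propto(1,0)$ and $\rho'\propto(0,1)$. The remaining boost and rotation bring $X$ to the form $T(\cosh\zeta_0,\sinh\zeta_0,0,0)$ with $\zeta_0\ge0$, and \eqref{psi} gives $\cosh\zeta_0=1/\sin\psi$. Parameterize the mass shell by
\be
u=(\cosh\zeta\cosh y,\ \sinh\zeta\cos\gamma,\ \sinh\zeta\sin\gamma,\ \cosh\zeta\sinh y).
\ee
For unit spinors $(n\cdot u)(n'\cdot u)=\cosh^2\zeta$, and the ratio in parentheses in \eqref{amp} is $e^{\pm i\gamma}\tanh\zeta$ up to a constant phase. The measure is $\sinh\zeta\cosh\zeta\,\rd\zeta\,\rd y\,\rd\gamma$. The integrals over $y$ and $\gamma$ give Bessel functions, viz.
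\be\label{bessel}
|\mathcal A|=2\pi^2\cosh^2\!\zeta_0\left|\int_0^\infty\!\rd\zeta\,\tanh^{2s+1}\!\zeta\;
H_0^{(2)}(\Lambda\cosh\zeta_0\cosh\zeta)\,J_{2s}(\Lambda\sinh\zeta_0\sinh\zeta)\right| .
\ee

Two consequences follow. For a complete flip $\zeta_0=0$ and the amplitude vanishes identically, although causal paths exist for all $T\ge T_*(\pi)$. This is conservation of angular momentum about the spin axis. For general $\vartheta$ the factor $\tanh^{2s}\zeta$ suppresses small $\zeta$, while for $\zeta>\zeta_0$ the contour can be moved into the complex plane, where the Bessel product decays. This deformation is carried out in Appendix \ref{app:amp} and proves \eqref{bound}.

Each half-quantum path has $|e^{iS/\hbar}|=1$, as noted in \cite{RF}. Comparing \eqref{bound} with \eqref{classicalamp} shows that this does not protect the amplitude: the semi-classical boundary between suppressed and unsuppressed transitions is $\vartheta=0$, and not the threshold \eqref{threshold}. The large parameter in the exponent is $s$, so no exponential suppression is asserted at fixed small spin.

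\section{A Wave Equation for the Spin Cone}\label{sec:wave}

\subsection{The Equation and its Spectrum}

Let $\varphi(x,\rho)$ and $\chi(x,\rho)$ be two-component fields which are multiplied by $\lambda^{s-1/2}\bar\lambda^{-s-3/2}$ under $\rho\to\lambda\rho$. Under $g\in SL(2,\mathbb C)$ we let $\varphi$ transform with $g$, as $\rho$ does, and $\chi$ with $(g^\dagger)^{-1}$. Sesquilinear expressions scale as $|\lambda|^{-4}$, so their integral $\int\rd^2z$ in the chart $\rho=(1,z)$ is Lorentz covariant. In other words, the dependence on $\rho$ carries a unitary principal series representation. Define
\be\label{C}
C\varphi=2\rho\left(\frac{\partial\varphi_1}{\partial\rho_1}+\frac{\partial\varphi_2}{\partial\rho_2}\right)-(s+1)\varphi ,
\ee
and let $C^\dagger$ be its formal adjoint with respect to $\rd^2z$. The equations
\be\label{wave}
ir\,\sigma^\mu\partial_\mu\varphi=C^\dagger\chi,\qquad
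ir\,\bar\sigma^\mu\partial_\mu\chi=C\varphi
\ee
are Poincar\'e covariant, since $\int\rd^2z\,\chi^\dagger C\varphi$ is a scalar. They form a Dirac equation whose mass matrix is linear in the Lorentz generators of the sphere, which is the structure of \cite{AGN}.

The massive solutions are found in Appendix \ref{app:spectrum}. Spin $j=s$ occurs once, with mass exactly $m$, and each of $j=s+1,s+2,\dots$ occurs twice, with masses
\be\label{spectrum}
M=\frac ms\left(j+\frac12\pm\sqrt{\left(j+\tfrac12\right)^2-s(s+1)}\right).
\ee
A descending branch of masses and solutions with spacelike momentum are known features of such equations \cite{AGN}. We use \eqref{wave} only as a wave equation, and we do not propose it as a quantum field theory.

\subsection{The Current}

In the chart $\rho=(1,z)$, homogeneity turns the bracket in \eqref{C} into $\partial_z[\rho|\varphi\rangle+(s+\frac12)\varphi_1$. Only the derivative term contributes to the Green identity, which reads
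\be
\chi^\dagger C\varphi-(C^\dagger\chi)^\dagger\varphi=2\,\partial_zW,\qquad W\equiv(\chi^\dagger\rho)\,[\rho|\varphi\rangle .
\ee
Put $V^\mu=\varphi^\dagger\sigma^\mu\varphi+\chi^\dagger\bar\sigma^\mu\chi$. Equations \eqref{wave} give $\partial_\mu V^\mu=(4/r)\,\mathrm{Im}\,\partial_zW$, that is
\be\label{cont}
\partial_\mu V^\mu+\partial_zk+\partial_{\bar z}\bar k=0,\qquad k=\frac{2i}{r}\,W .
\ee
Probability therefore flows with velocity $(\dot x,\dot z)=(V,k)$. The vector $V$ is a sum of two future null vectors. By \eqref{chart} and the Fierz identity,
\be
r|\dot n|=4\,|\chi^\dagger\rho|\,\big|[\rho|\varphi\rangle\big|,\qquad
-n\cdot V=2\,|\chi^\dagger\rho|^2+2\,\big|[\rho|\varphi\rangle\big|^2 .
\ee
Hence $r|\dot n|\le-n\cdot V$, which is the causality constraint \eqref{cone}.

Conversely, every causal velocity arises from some values of $\varphi$ and $\chi$. Indeed, a vector $V$ in the closed future cone can be split into two future null vectors which share $-n\cdot V$ in any prescribed proportion. If $V$ is timelike, take $\frac12V^0(1,\pm\hat w)$ in its rest frame and vary $\hat w$; if it is null, take multiples of $V$. The proportion fixes $\fb$ to any value in $[0,1]$, and the relative phase of $\varphi$ and $\chi$ fixes the phase of $k$.

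\subsection{Propagation}

The system \eqref{wave} is symmetric hyperbolic. Smooth initial data of compact support therefore give a smooth solution, with compact support at each time and conserved norm. We normalize it so that $V^0\rd^3x\,\rd^2z$ is a probability measure.

We now use the superposition principle, Theorem 8.2.1 of \cite{AGS}, in the following form. Suppose that a weakly continuous family of probability measures on $\mathbb R^d$ solves the continuity equation with a bounded Borel velocity field. Then it is the family of time marginals of a probability measure concentrated on the integral curves of that field. (For the use of causal currents to control the spreading of wave packets see \cite{EM}.)

We apply this to \eqref{cont}, regarding $\mathbb R^3\times S^2$ as a subset of $\mathbb R^6$. The velocity field is $(\vec V,k)/V^0$, set to zero where $V^0=0$. It is bounded, since the speed is at most $1$ in space and at most $2/r$ on the unit sphere. Its integral curves are causal paths, and almost all of them start in the support of the initial data.

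It follows that at later times the solution vanishes outside the closure of the causal future of that support, the set which is given explicitly by \eqref{threshold} and Appendix \ref{app:null}. Half-quantum paths thus appear as flow lines of probability, and in this theory a spin transition below threshold is strictly forbidden.

\section{Conclusion}

We have replaced the infinitesimal causality constraint of \cite{RF} by a complete description of the causal relation and of the maximal proper time. We have also separated two roles that half-quantum paths might play. They do not produce unsuppressed semi-classical transitions of the irreducible particle, but they do control propagation when the particle is embedded in the tower \eqref{spectrum}.

Several questions remain. The proper angle $\phi$ was left free in our analysis, and it would be interesting to find the threshold when it is prescribed as well. The estimate \eqref{bound} gives a lower bound on the rate of suppression, and the exact rate should require a complex saddle point analysis of \eqref{bessel}. Finally, we have not derived \eqref{wave} from a path integral. The agreement of the two cones suggests that it may arise from a sum restricted to causal paths.

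\appendix

\section{Null Separation}\label{app:null}

In this Appendix we show that, for $X$ future null or zero, a causal path exists if and only if
\be\label{nullcond}
-2r^2\,n\cdot n'\le(n\cdot X)(n'\cdot X),
\ee
and that $\tau=0$ on any such path.

If $X=0$ then $\dot x=0$, and \eqref{cone} forces $n'\propto n$, in agreement with \eqref{nullcond}. If $X\neq0$, an integral of future causal vectors can be null only if they are almost all parallel. Thus $\dot x=\dot\lambda X$, with $\lambda$ increasing from $0$ to $1$, and $\tau=0$.

Choose a frame with $X=(1,0,0,-1)$. The chart \eqref{chart} then covers every direction except that of $X$, and in it $-n\cdot X=2$ and $-n\cdot n'=2|z-z'|^2$. The constraint \eqref{cone} becomes $r|\dot z|\le\dot\lambda$, so a path which meets the chart can never reach $z=\infty$, either forwards or backwards in time. Hence a path exists precisely when $n\propto n'\propto X$, or when both endpoints are in the chart and $r|z-z'|\le1$. These are exactly the cases allowed by \eqref{nullcond}.

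\section{Estimate of the Amplitude}\label{app:amp}

Here we derive \eqref{bound} from \eqref{bessel}. We need two bounds on Bessel functions,
\be\label{besselbounds}
|J_{2s}(Z)|\le e^{|\mathrm{Im}Z|},\qquad
|H_0^{(2)}(Z)|\le\sqrt{\frac{2}{\pi|Z|}}\;e^{\mathrm{Im}Z}\quad(\mathrm{Re}Z>0,\ \mathrm{Im}Z\le0).
\ee
The first follows from Bessel's integral for integer order. The second follows from $|H_0^{(2)}(Z)|=\frac2\pi|K_0(iZ)|$ and the representation \cite{Watson}
\be
K_0(Y)=\frac{e^{-Y}}{\sqrt{2Y}}\int_0^\infty\frac{e^{-q}}{\sqrt q}\left(1+\frac q{2Y}\right)^{-1/2}\rd q,
\ee
since $|1+q/2Y|\ge1$ when $\mathrm{Re}\,Y\ge0$. The second bound also justifies removing the $i0$ prescription in \eqref{bessel} by dominated convergence.

Write $\zeta=w-i\delta$ with $w\ge0$ and $0\le\delta\le\pi/4$. In this strip the integrand of \eqref{bessel} is analytic, and
\be
|\cosh\zeta|\ge\frac{e^w}2,\qquad
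|\tanh\zeta|^2=\frac{\cosh2w-\cos2\delta}{\cosh2w+\cos2\delta}\le1 .
\ee
We also have $\mathrm{Im}\cosh\zeta=-\sinh w\sin\delta$ and $\mathrm{Im}\sinh\zeta=-\cosh w\sin\delta$. Using \eqref{besselbounds} and $\Lambda=sT/r$, the modulus of the integrand is at most
\be\label{integrand}
\frac{2\,e^{-w/2}}{\sqrt{\pi\Lambda\cosh\zeta_0}}\;e^{s\,g(w,\delta)},\qquad
g(w,\delta)=\log|\tanh\zeta|^2-\frac Tr\sinh(w-\zeta_0)\sin\delta .
\ee

Equation \eqref{zeta1} has exactly one solution $\zeta_1>\zeta_0$, because its left side increases from zero to infinity while its right side is positive and decreasing. We deform the contour so that it runs from $0$ to $\zeta_1$, then vertically to $\zeta_1-i\pi/4$, and then horizontally to infinity. There is no contribution from infinity, since $g\le0$ for $w\ge\zeta_0$.

We claim that $g\le g(\zeta_1,0)=2\log\tanh\zeta_1$ on the whole contour. This is clear on the first segment. On the vertical segment,
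\be
\partial_\delta g=\frac{4\cosh2\zeta_1\sin2\delta}{\sinh^22\zeta_1+\sin^22\delta}-\frac Tr\sinh(\zeta_1-\zeta_0)\cos\delta
\le2\coth2\zeta_1-\frac{T}{\sqrt2\,r}\sinh(\zeta_1-\zeta_0)=0 .
\ee
On the last segment $|\tanh\zeta|=1$, so $g$ decreases with $w$. This proves the claim.

Finally, the integral of $e^{-w/2}|\rd\zeta|$ along the contour is at most $2+\pi/4<3$. Inserting \eqref{integrand} into \eqref{bessel} and using $\cosh\zeta_0=1/\sin\psi$ gives \eqref{bound}.

\section{Mass Spectrum}\label{app:spectrum}

This Appendix verifies \eqref{spectrum}. For a solution at rest with energy $M>0$, eq.~\eqref{wave} reads $\mu\varphi=C^\dagger\chi$ and $\mu\chi=C\varphi$, where $\mu=sM/m$. We therefore need the singular values of $C$.

Write $C=2E-(s+1)$, with $E\varphi=\rho\,(\partial_\rho\cdot\varphi)$. The scalar $\partial_\rho\cdot\varphi$ has holomorphic degree $s-\frac32$, so Euler's identity gives $E^2=(s+\frac12)E$. Equivalently,
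\be\label{quad}
C(C+1)=s(s+1).
\ee

Next, let $D_a=-\frac12(\sigma_a\rho)\cdot\partial_\rho$. Unitarity of the principal series gives $D_a^\dagger=-\bar D_a$, so the angular momentum on the sphere is $L_a=D_a+D_a^\dagger$. The completeness relation for the Pauli matrices gives $\vec\sigma\cdot\vec D=\frac12(s-\frac12)-E$. Hence $C=-\frac32-2\vec\sigma\cdot\vec D$ and
\be\label{sum}
C+C^\dagger+1=-2\,(1+\vec\sigma\cdot\vec L).
\ee
The homogeneity condition allows each of the values $l=s+\frac12,s+\frac32,\dots$ of $\vec L$ exactly once. The total spin $j=s$ therefore has multiplicity one and each $j>s$ has multiplicity two. The operator $C$ acts on these multiplicity spaces, and $1+\vec\sigma\cdot\vec L=\pm(j+\frac12)$ for $j=l\pm\frac12$.

For $j=s$ eq.~\eqref{sum} gives $\mathrm{Re}\,C=s$. Then \eqref{quad} gives $C=s$, and so $M=m$.

For $j>s$ we square \eqref{sum} and use \eqref{quad} to obtain
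\begin{align}
(2j+1)^2&=C^\dagger C+2s(s+1)+(C+1)(C^\dagger+1)\nonumber\\
&=C^\dagger C+2s(s+1)+s^2(s+1)^2\,(C^\dagger C)^{-1}.
\end{align}
Each singular value thus satisfies $\mu+s(s+1)/\mu=2j+1$. The trace of \eqref{sum} on the multiplicity space gives $\mathrm{Re}\,\mathrm{Tr}\,C=-1$, so by \eqref{quad} the eigenvalues of $C$ are $s$ and $-s-1$. The product of the two singular values is then $|\det C|=s(s+1)$, which shows that both roots occur. This is \eqref{spectrum}.

\end{document}
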